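# On the integrability of Hamiltonians with position-dependent mass from Kaluza-Klein compactifications

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morris showed that an inhomogeneous Kaluza-Klein compactification produces a position-dependent mass (PDM) whose square solves the Liouville equation. Ballesteros, Gutiérrez-Sagredo and Naranjo (arXiv:1605.06829) obtained two radial families of such masses, and asked about their integrability and about non-radial models. We determine all first integrals polynomial in the momenta, of any degree, for the free planar motion in every one of these backgrounds. Exactly three families are integrable: a translationally symmetric one, a radial one, and a third one that has a quadratic integral but no continuous symmetry. For any other background, no potential yields an additional polynomial integral, even locally. Moreover, no background is polynomially superintegrable for any potential. Both obstructions persist in quantum mechanics, for every operator ordering.

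## 1. Introduction

A particle on the plane with position-dependent mass $\mathcal M(\mathbf q)>0$ is governed by the Hamiltonian

$$
\mathcal H=\mathcal T+\mathcal U(\mathbf q),\qquad \mathcal T=\frac{p_1^2+p_2^2}{2\mathcal M(\mathbf q)}. \tag{1.1}
$$

Usually the mass function is prescribed by hand. In the construction of Morris [1] it measures the size of a compact fifth dimension and must solve a field equation, whose solutions depend on an arbitrary holomorphic function $f$. Morris studied $f=A\zeta$. Ballesteros, Gutiérrez-Sagredo and Naranjo [2] took $f=A\zeta^n$ and interpreted the two resulting radial families as motions on curved surfaces. They left open the integrability properties of these families and the analysis of non-radial backgrounds.

The available classifications of PDM systems concern integrals of first or second order (see [3, 4] and references therein). For a general surface metric there are tests for quadratic [5] and cubic [6] integrals. A generic metric has no nontrivial polynomial integral [7], but this does not decide the question for a given family. Topological obstructions do cover all degrees [8, 9], but they require global hypotheses.

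Here we solve the problem for the whole Kaluza-Klein class, with no symmetry assumption, no bound on the degree and no global hypothesis. Throughout, an *integral* is a first integral that is polynomial in the momenta and has smooth coefficients. A system is *integrable* if it has two functionally independent integrals, and *superintegrable* if it has three.

Section 2 recalls the model. In Section 3 we construct three integrable families, and in Section 4 we prove that there are no others. Section 5 treats arbitrary potentials and the quantum problem, and some remarks close the paper.

## 2. The compactified model and its effective metric

Let $b(q_1,q_2)$ be the static scale factor of the extra dimension, and set the bare mass equal to one. According to [1, 2], the effective mass $\mathcal M=b^{-1/2}$ satisfies

$$
\nabla^2\ln\mathcal M=\frac{\Lambda}{3}\,\mathcal M^2, \tag{2.1}
$$

where $\Lambda\neq0$ is the cosmological constant. The potential is $\mathcal U=\frac12\mathcal M U_0$, with $U_0$ arbitrary. We call a positive smooth solution of (2.1) on a connected open set a *Kaluza-Klein mass*. In terms of $N=1/\mathcal M=\sqrt b$, the field equation reads

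$$
|\nabla N|^2-N\,\nabla^2N=\Lambda/3. \tag{2.2}
$$

Liouville's formula gives every solution locally as

$$
\mathcal M=\sqrt{\frac{12}{|\Lambda|}}\;\frac{|f'(\zeta)|}{1+\epsilon|f(\zeta)|^2},\qquad \zeta=q_1+iq_2,\qquad \epsilon=-\operatorname{sgn}\Lambda, \tag{2.3}
$$

with $f$ holomorphic and $f'\neq0$. In particular, $\mathcal M$ is real analytic.

As in [2], we regard $\mathcal T$ as the geodesic Hamiltonian of the metric $\mathcal M\,d\mathbf q^2$. By (2.1), its Gaussian curvature is

$$
K=-\frac{\nabla^2\ln\mathcal M}{2\mathcal M}=-\frac{\Lambda}{6}\,\mathcal M. \tag{2.4}
$$

Thus $K<0$ when $\Lambda>0$, which corrects the sign given for that case in [2]. In the terminology of [10], these metrics are generalized Ricci metrics of type $(-2,0,0)$.

## 3. Three families of integrable models

An integral linear in the momenta is a Killing field of $\mathcal M\,d\mathbf q^2$. Such a field preserves $K$, so by (2.4) it preserves both $\mathcal M$ and $d\mathbf q^2$. It therefore generates Euclidean translations or rotations.

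After a Euclidean motion we then have $N=h(q_1)$ or $N=r\,h(\ln r)$, where $r=|\mathbf q|$. In both cases (2.2) becomes $h'^2-hh''=\Lambda/3$. Differentiation gives $(h''/h)'=0$, so that

$$
h''=\omega h,\qquad h'^2-\omega h^2=\Lambda/3,\qquad \omega\in\mathbb R. \tag{3.1}
$$

The two families of [2] are radial solutions with $\omega=n^2$.

There is also a family without continuous symmetry. For $k>0$, let

$$
N=u(q_1)+v(q_2),\qquad u=A_+e^{kq_1}+A_-e^{-kq_1},\qquad v=C\cos kq_2, \tag{3.2}
$$

and put $\Gamma=4A_+A_-$. Since $u'^2=k^2(u^2-\Gamma)$ and $v'^2=k^2(C^2-v^2)$, equation (2.2) reduces to

$$
k^2(C^2-\Gamma)=\Lambda/3. \tag{3.3}
$$

For $\Lambda<0$ and $A_\pm>0$, the mass is smooth and positive on the whole plane. As a solution of the Liouville equation, this is Stuart's row of vortices [11].

Now consider the function

$$
\mathcal I=(uv+C^2)\,p_1^2-\frac{2u'v'}{k^2}\,p_1p_2-(uv+\Gamma)\,p_2^2. \tag{3.4}
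$$

With $Z=u'v\,p_1-uv'p_2$, direct differentiation gives

$$
(p_1\partial_{q_1}+p_2\partial_{q_2})\,\mathcal I=\mathbf p^2Z,\qquad (u'\partial_{p_1}+v'\partial_{p_2})\,\mathcal I=2NZ.
$$

Since $\mathcal T=\frac12N\mathbf p^2$, it follows that $\{\mathcal I,\mathcal T\}=0$.

We have thus found three families, each understood up to Euclidean motions and on a region where $N>0$:

- **Type I:** $N=h(q_1)$, with $h$ as in (3.1). The integral is $J=p_2$.
- **Type II:** $N=r\,h(\ln r)$, with $h$ as in (3.1). The integral is $J=q_1p_2-q_2p_1$.
- **Type III:** $N$ is given by (3.2) and (3.3), with $C\ne0$ and $(A_+,A_-)\neq(0,0)$. The integral is $\mathcal I$.

The third family can be separated explicitly. Let $\rho_1,\rho_2$ be the eigenvalues of the matrix of the quadratic form $\mathcal I/N$. Its trace and determinant give

$$
\rho_1+\rho_2=(C^2-\Gamma)\mathcal M,\qquad \rho_1\rho_2=-(C^2u+\Gamma v)\mathcal M,
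$$

and therefore

$$
u=-\frac{\rho_1\rho_2+\Gamma}{\rho_1+\rho_2},\qquad v=\frac{\rho_1\rho_2+C^2}{\rho_1+\rho_2}.
$$

Hence $\rho_1,\rho_2$ are local coordinates wherever $u'v'\ne0$. Substituting into $k^2d\mathbf q^2=du^2/(u^2-\Gamma)+dv^2/(C^2-v^2)$, we obtain the Stäckel form

$$
\mathcal M\,d\mathbf q^2=\frac{\rho_1-\rho_2}{k^2}\left(\frac{d\rho_1^2}{W(\rho_1)}-\frac{d\rho_2^2}{W(\rho_2)}\right),\qquad W(\rho)=(\rho^2-C^2)(\rho^2-\Gamma). \tag{3.5}
$$

The system therefore remains separable with any potential

$$
\mathcal U=\frac{V_1(\rho_1)-V_2(\rho_2)}{\rho_1-\rho_2}. \tag{3.6}
$$

The choice $V_1(\rho)=V_2(\rho)\propto\rho^2$ gives $\mathcal U\propto\mathcal M$, which is the rest-energy term of [1].

Our main result is that this list is complete.

**Theorem 1.** *Let $\mathcal M$ be a Kaluza-Klein mass. On any nonempty connected open subset of its domain, the algebra of integrals of $\mathcal T$ is*

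- *$\mathbb R[\mathcal T,J]$ if $\mathcal M$ is of type I or II;*
- *$\mathbb R[\mathcal T,\mathcal I]$ if $\mathcal M$ is of type III;*
- *$\mathbb R[\mathcal T]$ in every other case.*

## 4. Completeness of the classification

The complexified metric has a pole along a curve. We first show that this pole determines the leading coefficient of every integral. This forces the metric to be described by rational functions, whose singularities can then be counted.

### 4.1. Complex form of the problem

Each homogeneous component of an integral of $\mathcal T$ is again an integral, so we consider only homogeneous ones. We allow complex coefficients, and call an integral *trivial* if it is a constant multiple of a power of $\mathcal T$.

For a metric $\mu\,dx\,dy$, the function $F=\sum_{j=0}^d c_j\,p_x^{d-j}p_y^j$ commutes with $p_xp_y/\mu$ if and only if

$$
X_{d-j}\,c_j+Y_{j+1}\,c_{j+1}=0,\qquad j=-1,\dots,d. \tag{4.1}
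$$

Here $c_{-1}=c_{d+1}=0$, and

$$
X_l\,c=\mu^{-l}\partial_x(\mu^lc),\qquad Y_l\,c=\mu^{-l}\partial_y(\mu^lc).
$$

This system is classical (see [8]). It gives $c_0=c_0(x)$, $c_d=c_d(y)$ and

$$
\partial_y(\mu^{j+1}c_{j+1})=-\mu^{j+1}X_{d-j}\,c_j. \tag{4.2}
$$

Apply this first in the coordinates $(\zeta,\bar\zeta)$, with $\mu=\mathcal M$. Then $c_0$ is holomorphic, and (4.2) is an inhomogeneous Cauchy-Riemann equation. By induction, all the coefficients are real analytic. We may therefore treat $\zeta$ and $\bar\zeta$ as independent complex variables.

Near a point where $f\neq0$, set $x=f(\zeta)$ and $y=-\epsilon/\bar f(\bar\zeta)$. Formula (2.3) becomes $\mathcal M\propto\sqrt{x'y'}/(x-y)$. Up to constant factors, the metric is $\mu\,dx\,dy$ and $\mathcal T=p_xp_y/\mu$, where

$$
\mu=\frac{\varphi(x)\chi(y)}{x-y},\qquad \varphi^2=\frac{d\zeta}{dx},\qquad \chi^2=\frac{d\bar\zeta}{dy}. \tag{4.3}
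$$

The functions $\varphi$ and $\chi$ are holomorphic and nowhere zero on disjoint discs $D_1$ and $D_2$. Writing $\mathcal A=\varphi'/\varphi$ and $\mathcal B=\chi'/\chi$, we have

$$
X_l=\partial_x+l\Big(\mathcal A(x)-\frac1{x-y}\Big),\qquad Y_l=\partial_y+l\Big(\mathcal B(y)+\frac1{x-y}\Big).
$$

Three elementary facts will be used repeatedly.

- The system (4.1) is symmetric under $(x,\varphi,c_j)\leftrightarrow(y,\chi,c_{d-j})$.
- An integral on a smaller bidisc extends to $D_1\times D_2$, by the quadratures (4.2) and their mirror images. We may thus shrink the discs freely.
- Applying the same Möbius transformation to $x$ and $y$ preserves the form of $\mu$. The expressions $\varphi^2dx$ and $\chi^2dy$ transform as one-forms.

### 4.2. Behaviour on the diagonal

We begin with the special situation in which $\chi$ can be continued to the disc $D_1$.

**Lemma 1.** *Suppose that $\chi$ is holomorphic and nowhere zero on a domain $G\supset D_1\cup D_2$, and let $F$ be an integral of degree $d\geq1$. Then $F$ can be continued in $y$ to a holomorphic integral on $D_0\times D_1$, for some disc $D_0\subset D_1$. After this continuation, on $D_0$,*

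$$
c_d(x)=c_0(x),\qquad c_0'(x)=-d\,\big(\mathcal A(x)+\mathcal B(x)\big)\,c_0(x). \tag{4.4}
$$

*Proof.* Join $D_2$ to a point $y_1\in D_1$ by a path in $G$, and choose a small disc $D_0\subset D_1$ away from this path. For $x\in D_0$, the quadratures (4.2) continue $F$ along the path.

Put $s=x-y$, and let $\mathcal O$ be the ring of holomorphic functions on $D_0\times D_1$. The ring $\mathcal O[s^{-1},\log s]$ is closed under differentiation. It is also closed under integration in $y$, as one sees by Taylor expansion at $y=x$ and integration by parts. By (4.2), it contains every $c_j$.

To exclude the logarithms we use a regularisation of Levi-Civita type. The canonical transformation

$$
y=x-\tau^2,\qquad P=p_x+p_y,\qquad \Pi=-2\tau p_y
$$

gives

$$
\mathcal T=-\frac{\Pi\,(\Pi+2\tau P)}{4\,\varphi(x)\,\chi(x-\tau^2)}.
$$

This Hamiltonian is holomorphic at $\tau=0$. Its complex trajectories through points with $\tau=0$ and $\Pi\ne0$ have $\dot\tau\neq0$, so they can be parametrised by $\tau$.

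Write $F=\sum_l F_l\,(\log\tau)^l$, where the $F_l$ are meromorphic with poles only on $\tau=0$. Along each of these trajectories $F$ is constant. Since $\log\tau$ is transcendental over the meromorphic germs at $\tau=0$, every $F_l$ with $l\ge1$ vanishes on the trajectory. The trajectories fill an open set, so these $F_l$ vanish identically. Thus $c_j\in\mathcal O[s^{-1}]$.

If $c_j\in\mathcal O$, the right side of (4.2) has a pole of order at most $j+2$ on $s=0$. Then $\mu^{j+1}c_{j+1}$ has a pole of order at most $j+1$, which means that $c_{j+1}\in\mathcal O$. By induction, all the coefficients are holomorphic.

The polar part of (4.1) now gives $(d-j)c_j=(j+1)c_{j+1}$ on the diagonal, so $c_d=c_0$ there. Finally, $\mu X_dc_0=-\partial_y(\mu c_1)$ must have zero residue at $y=x$. This residue equals $-\varphi\chi\,[c_0'+d(\mathcal A+\mathcal B)c_0]$, evaluated at $x$. ∎

### 4.3. Rationality

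In general $\chi$ could have a natural boundary, so Lemma 1 does not apply directly. We overcome this by differential algebra. All differential fields below carry the two derivations $\partial_x,\partial_y$, and "finitely generated" is meant in the differential sense.

We use **Seidenberg's embedding theorem** ([12]; see [13, Theorem 1] for a complete proof in several variables):

> Let $\mathbb K$ be a differential field of meromorphic functions on a domain $U\subset\mathbb C^2$, finitely generated over $\mathbb Q$. Every finitely generated differential extension $\mathbb L$ of $\mathbb K$ has a differential embedding over $\mathbb K$ into the field of meromorphic functions on some subdomain of $U$.

We call such an embedding a *realisation* of $\mathbb L$.

**Lemma 2.** *Let $g\in\mathbb L$, and let $g_*$ be meromorphic on $U$. If every realisation sends $g$ to a restriction of $g_*$, then $g\in\mathbb K$ and $g=g_*$.*

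*Proof.* Suppose that $g\notin\mathbb K$. Then $g\otimes1-1\otimes g$ is a nonzero element of the differential ring $\mathbb L\otimes_{\mathbb K}\mathbb L$. This ring is reduced because the characteristic is zero, so some minimal prime $\mathfrak p$ omits that element.

The ideal $\mathfrak p$ is differential. Indeed, for $\xi\in\mathfrak p$ there is $\eta\notin\mathfrak p$ with $\xi\eta=0$. Differentiating gives $\eta\,\partial\xi\in\mathfrak p$, and hence $\partial\xi\in\mathfrak p$.

Apply Seidenberg's theorem to the fraction field of the quotient by $\mathfrak p$. The two factors give two realisations of $\mathbb L$ on the same domain that disagree on $g$, which is a contradiction. So $g\in\mathbb K$, and any realisation shows that $g=g_*$. ∎

**Lemma 3.** *Let $F$ be an integral of degree $d\geq1$ that is not divisible by $\mathcal T$. Then $\mathcal A$ and $\mathcal B$ are rational functions. Moreover, $c_0$ and $c_d$ are both nonzero solutions of*

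$$
c'=-d\,(\mathcal A+\mathcal B)\,c. \tag{4.5}
$$

*Proof.* At least one of $c_0,c_d$ is nonzero, and by symmetry we may assume that $c_0\neq0$. Let $\mathbb K$ be the differential field generated over $\mathbb Q$ by $x$, $y$ and $\chi(y)$. Its elements are meromorphic on $\mathbb C\times D_2$ and rational in $x$.

Restrict $\mathbb K$ to $D_1\times D_2$, and adjoin $\varphi,c_0,\dots,c_d$ to obtain a differential field $\mathbb L$. Put

$$
g=-\mathcal A-\frac{c_0'}{d\,c_0}\in\mathbb L.
$$

Now regard $\mathbb L$ as an abstract extension of $\mathbb K$, and take its realisations on the different domain $U=D_2\times D_2$.

For any such realisation $\iota$, the function $\iota\varphi$ depends only on $x$, and the $\iota c_j$ solve (4.1) for the pair $(\iota\varphi,\chi)$. Choose a small bidisc off the diagonal on which these functions are holomorphic and $\iota\varphi$ has no zeros. Both of its factors lie in $D_2$, so Lemma 1 applies with $G=D_2$. It yields $\iota c_d\ne0$ and $\iota g=\mathcal B(x)$.

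By Lemma 2, a single element of $\mathbb K$ equals $g(x)$ on $D_1\times D_2$ and $\mathcal B(x)$ on $D_2\times D_2$. Fixing a generic $y$, we conclude that $g$ and $\mathcal B$ are the same rational function. Since $c_d\neq0$, the argument can be repeated with $x$ and $y$ interchanged. ∎

Equation (4.5) determines $c_0$ up to a constant factor, and by Lemma 3 an integral with $c_0=0$ is divisible by $\mathcal T$. Therefore:

$$
\text{in each degree, the integrals modulo multiples of }\mathcal T\text{ span a space of dimension at most one.} \tag{4.6}
$$

From now on, $F$ is a nontrivial integral of **least degree** $d$. It is not divisible by $\mathcal T$. By (4.6) and minimality, every integral of degree $d$ has the form $\kappa F+\kappa'\mathcal T^{d/2}$, where the last term is absent for odd $d$.

Take for $\mathbb K$ the field generated by $x$, $y$ and the coefficients of $\mathcal A$ and $\mathcal B$, on $U=D_1\times D_2$. Adjoin the $c_j$ to form $\mathbb L$. A realisation sends $F$ to $\kappa F+\kappa'\mathcal T^{d/2}$ with $\kappa\neq0$, so it fixes $c_j/c_0$ for $j\ne d/2$. By Lemma 2, these ratios are rational. In particular $c_d(y)/c_0(x)$ is rational, and so is $c_0$. Hence

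$$
c_j\in\mathbb C(x,y)\qquad\text{for all } j\neq d/2. \tag{4.7}
$$

### 4.4. Counting the singularities

**Lemma 4.** *If the least degree satisfies $d\geq2$, then $\chi^{-2}$ is a polynomial of degree at most two.*

*Proof.* The conclusion says that $\chi^{-2}\partial_y$ is a holomorphic vector field on the Riemann sphere, so it is Möbius invariant. Sending a generic point to infinity, we may assume that

$$
\mathcal A=-\frac1x+O(x^{-2}),\qquad \mathcal B=-\frac1y+O(y^{-2}).
$$

Let $S$ be the set of points where $\mathcal A$ or $\mathcal B$ has a pole. For $a\in S$, denote their residues by $\alpha_a,\beta_a$, and put $\sigma_a=\alpha_a+\beta_a$. Then

$$
\sum_{a\in S}\alpha_a=\sum_{a\in S}\beta_a=-1,\qquad \sum_{a\in S}\sigma_a=-2. \tag{4.8}
$$

By (4.5) and (4.7), the poles of $\mathcal A+\mathcal B$ are simple, and $c_0$ has order $-d\sigma_a$ at $a$. In particular, $\sigma_a$ is a rational number.

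*Step 1: local inequalities.* Set $\hat c_j=c_j$ for $j\ne d/2$. If $d=2l$, set

$$
\hat c_l=Y_lc_l=-X_{l+1}c_{l-1}.
$$

This function is rational, and $X_l\hat c_l=-Y_lY_{l+1}c_{l+1}$ because $X_l$ and $Y_l$ commute.

Let $\nu_j\in\mathbb Z\cup\{\infty\}$ be the order of $\hat c_j$ along the line $x=a$. Then $\nu_0=-d\sigma_a$ and $\nu_d=0$. None of the operators $Y$ lowers this order, so

$$
\operatorname{ord}\,(X_{d-j}\hat c_j)\geq\nu_{j+1},\qquad 0\le j<d.
$$

If $\mathcal A$ has a pole of order $m\ge2$ at $a$, then $X_{d-j}$ lowers the order by exactly $m$. Hence $\nu_0\geq dm$, that is,

$$
\sigma_a\le-m. \tag{4.9}
$$

Otherwise, $X_{d-j}$ lowers the order by exactly one unless $\nu_j=-(d-j)\alpha_a$.

Call $a$ *mild* if $\sigma_a>-1$. At a mild point $\nu_0<d$, so the inequality $\nu_j\geq\nu_{j+1}+1$ fails for some $j<d$. For the first such $j$ we have $\nu_j=-(d-j)\alpha_a$ and $\nu_0\ge j+\nu_j$. Consequently,

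$$
(d-j)\alpha_a\in\mathbb Z,\qquad 0<d\,(1+\sigma_a)\le(d-j)(1+\alpha_a). \tag{4.10}
$$

This implies $\alpha_a>-1$ and $\beta_a\le0$. By symmetry,

$$
-1<\alpha_a\le0,\qquad -1<\beta_a\le0\qquad\text{at every mild point.} \tag{4.11}
$$

The two residues at a mild point cannot both vanish, since the poles there are at most simple. Hence $\sigma_a<0$ for every $a\in S$.

*Step 2: the global count.* Suppose that there is no mild point. Then (4.8) and (4.9) leave two possibilities.

- The set $S$ is a single point, and the poles have order at most two. Moving this point to infinity gives $\mu\propto e^{\kappa(x-y)}/(x-y)$, so $p_x+p_y$ is an integral.
- The set $S$ consists of two points, each with $\sigma_a=-1$ and at most simple poles. Moving them to $0$ and $\infty$ gives $\mu\propto x^{\alpha}y^{-1-\alpha}/(x-y)$, so $xp_x+yp_y$ is an integral.

Both possibilities contradict $d\ge2$, so a mild point exists. By (4.8) and (4.9), all poles are then simple, and at most one point $a_*$ is not mild. If $a_*$ exists, then

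$$
0\geq\sum_{a\neq a_*}\beta_a\geq\sum_{a\ne a_*}\sigma_a=-2-\sigma_{a_*}\geq-1,
$$

and so $-1\le\beta_{a_*}\le0$. In all cases,

$$
\chi\propto\prod_{a\in S}(y-a)^{\beta_a},\qquad -1\le\beta_a\le0,\qquad \sum_a\beta_a=-1. \tag{4.12}
$$

If $d=2$, the mirror image of (4.10) gives $2\beta_a\in\mathbb Z$ at every mild point. The same then holds at $a_*$, by (4.8), and the lemma follows. It also follows if only one $\beta_a$ is nonzero. We may therefore assume that $d\geq3$ and that at least two $\beta_a$ are nonzero. All the nonzero ones then lie in $(-1,0)$.

*Step 3: the coefficient $c_1$.* Since $d\geq3$, the function $w=c_1/(d\,c_0)$ is rational. By (4.5), equation (4.1) with $j=0$ reads

$$
\partial_yw+\Big(\mathcal B(y)+\frac1{x-y}\Big)w=\mathcal B(x)+\frac1{x-y}. \tag{4.13}
$$

Fix a generic $x$ and compare leading terms in $y$.

- At a point $a$ with $\beta_a\neq0$, a leading term $(y-a)^\nu$ of $w$ produces $(\nu+\beta_a)(y-a)^{\nu-1}$ on the left. Since $\beta_a\notin\mathbb Z$, we must have $\nu\geq1$.
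- At $y=x$, a leading term $(y-x)^\nu$ produces $(\nu-1)(y-x)^{\nu-1}$, so $\nu\geq0$.
- At any other finite point, a pole of $w$ would produce a pole on the left side only.
- At infinity, a leading term $y^\nu$ produces $(\nu-2)y^{\nu-1}$, so $\nu\le2$.

Thus $w$ is a nonzero polynomial in $y$ of degree at most two, and it vanishes wherever $\beta_a\ne0$. Exactly two of the $\beta_a$ are therefore nonzero.

Move these two points to $0$ and $\infty$, so that $\chi=y^\beta$ with $-1<\beta<0$. Equations (4.5), (4.7) and (4.13) also hold in the new coordinates. One checks that $w=y/x$ solves (4.13). It is the only rational solution, because the homogeneous equation has the solution $(x-y)y^{-\beta}$, which is not rational in $y$. Hence $c_1=d\,c_0\,y/x$.

*Step 4: the coefficient $c_2$.* Put $\tilde c=\binom d2c_0\,y^2/x^2$. Using (4.5), we find

$$
X_{d-1}c_1=-c_1\Big(\mathcal A+\frac{d\beta+1}{x}+\frac{d-1}{x-y}\Big),\qquad
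Y_2\,\tilde c=(d-1)\,c_1\Big(\frac\beta x+\frac1{x-y}\Big).
$$

Equation (4.1) with $j=1$ therefore becomes

$$
\partial_y\big[\mu^2(c_2-\tilde c)\big]=\frac{d\,c_0\,\varphi^2}{x}\Big(\mathcal A+\frac{\beta+1}{x}\Big)\frac{y^{2\beta+1}}{(x-y)^2}.
$$

Lemma 1 applies here, with $G$ a slit plane. It shows that $c_2$ continues holomorphically across the diagonal, so the right side has zero residue at $y=x$. This means that

$$
(2\beta+1)\Big(\mathcal A+\frac{\beta+1}{x}\Big)=0.
$$

If the second factor vanished, then $\varphi\propto x^{-1-\beta}$, and $xp_x+yp_y$ would be a linear integral. Hence $\beta=-1/2$ and $\chi^{-2}=y$. ∎

### 4.5. Proof of Theorem 1

Suppose that a nontrivial integral exists, and let $d$ be the least degree of one. If $d=1$, its real or imaginary part is a nonzero Killing field. By Section 3, the mass is of type I or II.

If $d\ge2$, Lemma 4 gives $dy/d\bar\zeta=\chi^{-2}=Q(y)$, where $Q$ is a polynomial of degree at most two. Both $Q^{-1/2}$ and $yQ^{-1/2}$ then satisfy

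$$
4\,\partial_{\bar\zeta}^2\psi=(Q'^2-2QQ'')\,\psi,
$$

and the coefficient on the right is constant. Since $N\propto(x-y)\varphi(x)\chi(y)$, the function $N$ satisfies the same equation. A rotation of the plane makes the constant equal to $k^2\geq0$. Taking imaginary and real parts, we obtain

$$
\partial_{q_1}\partial_{q_2}N=0,\qquad (\partial_{q_1}^2-\partial_{q_2}^2)N=k^2N.
$$

Thus $N=u(q_1)+v(q_2)$, where $u''-k^2u=v''+k^2v$ is a constant.

If $k=0$, then $N$ is a multiple of $\mathbf q^2$ plus an affine function, so the mass is of type I or II. If $k>0$, the constant can be removed by shifting $u$ and $v$ in opposite directions. A translation then gives (3.2), so the mass is of type I or III. By analyticity, these local expressions hold on the whole domain.

It remains to determine the algebras. For types I and II, (4.6) shows that an integral of degree $d$ is a constant multiple of $J^d$ plus $\mathcal T$ times an integral of degree $d-2$. Induction gives $\mathbb R[\mathcal T,J]$. For type III, the same argument shows that every integral of even degree is a polynomial in $\mathcal T$ and $\mathcal I$.

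Finally, suppose that a mass of type III has a nonzero integral $F$ of odd degree $d$. We may assume that $F$ is not divisible by $\mathcal T$. Then

$$
F^2\propto\prod_{i=1}^d(\mathcal I-\gamma_i\mathcal T),\qquad \gamma_i\in\mathbb C.
$$

By Lemma 3, at a generic point $\mathcal I$ is divisible by neither $p_x$ nor $p_y$. Distinct factors in this product are therefore coprime polynomials in the momenta. Since $d$ is odd, some factor $\mathcal I-\gamma\mathcal T$ occurs an odd number of times, and so it must itself be a square. Its determinant then vanishes identically, which makes $\rho_1$ or $\rho_2$ equal to the constant $\gamma/2$ on an open set. This is impossible, because $\rho_1,\rho_2$ are coordinates. ∎

## 5. Arbitrary potentials and quantum systems

The compactification does not fix the potential, so one might hope to choose it so as to gain further integrals. Theorem 1 limits what such a choice can achieve.

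By a *quantisation* of (1.1) we mean any second-order differential operator $\hat{\mathcal H}$ with smooth coefficients and principal symbol $\mathcal T$. This includes the ordering used in [1] and all the von Roos orderings [14]. A quantum integral is a differential operator with smooth coefficients that commutes with $\hat{\mathcal H}$.

**Theorem 2.** *Let $\mathcal M$ be a Kaluza-Klein mass and $\mathcal U$ any smooth potential, both defined on a connected open set.*

1. *If $\mathcal M$ is not of type I, II or III, then every integral of $\mathcal H$ is a polynomial in $\mathcal H$. Likewise, every quantum integral is a polynomial in $\hat{\mathcal H}$.*
2. *For every $\mathcal M$, any three classical integrals, or any three quantum integrals, satisfy a nontrivial relation $\sum\kappa_{ijl}F_1^iF_2^jF_3^l=0$ with constant coefficients. In particular, $\mathcal H$ is never superintegrable.*

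*Proof.* The highest-degree part of a classical integral Poisson commutes with $\mathcal T$, and so does the principal symbol of a quantum integral. Under the hypothesis of part 1, it is a constant multiple of a power of $\mathcal T$. Subtracting the corresponding multiple of a power of the Hamiltonian lowers the degree, and part 1 follows by induction.

For any $\mathcal M$, Theorem 1 allows at most $\lfloor j/2\rfloor+1$ linearly independent leading parts of degree $j$. The integrals of degree at most $d$ therefore span a space of dimension at most $(d+1)^2$.

Let $F_1,F_2,F_3$ have degree at most $d_0$. The $(m+1)^3$ products $F_1^iF_2^jF_3^l$ with $0\le i,j,l\le m$ lie in a space of dimension at most $(3d_0m+1)^2$. For large $m$ they are linearly dependent. In the classical case, this polynomial relation excludes functional independence. ∎

Two consequences concern the models of [1, 2].

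First, their integrability is fragile. Replace $f=A\zeta^n$ by $f=A\zeta^n+c$, with $n\geq2$ and $0<|c|<1$. Then $N$ blows up at the origin. This rules out types I and III, and it forces the centre of a type II mass to be the origin. But $N$ is not a function of $r$, so no potential makes the perturbed model integrable, however small $c$ is.

Second, the planar oscillator of [1] has kinetic term proportional to $(1+\lambda r^2)\mathbf p^2$, and by Theorem 2 it is not superintegrable. It should be distinguished from the superintegrable oscillator of [15], with which it is associated in [2]. The kinetic term of the latter is proportional to

$$
\mathbf p^2+\lambda(\mathbf q\cdot\mathbf p)^2=(1+\lambda r^2)\,\mathbf p^2-\lambda\,(q_1p_2-q_2p_1)^2.
$$

The two differ by a multiple of the squared angular momentum. Their radial motions thus agree up to a shift of the energy, but their angular motions do not.

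## 6. Concluding remarks

Among the Kaluza-Klein backgrounds, which depend on an arbitrary holomorphic function, only three finite-dimensional families support an integrable planar PDM Hamiltonian. The models of [1, 2] belong to one of them, and their free motion has no polynomial integrals beyond those generated by the energy and the angular momentum. The condition $\Lambda\neq0$ is essential, since for $\Lambda=0$ the effective metric is flat by (2.4).

Type III shows that an integrable compactification need not have a continuous symmetry in the plane. Its quantum problem also separates. For the Laplace-Beltrami ordering $\hat{\mathcal H}=-\frac{\hbar^2}{2\mathcal M}\nabla^2+\mathcal U$ and a potential (3.6), formula (3.5) reduces the equation $\hat{\mathcal H}\Psi=E\Psi$, with $\Psi=\psi_1(\rho_1)\psi_2(\rho_2)$, to

$$
-\frac{\hbar^2k^2}{2}\Big(W\psi_i''+\frac12W'\psi_i'\Big)+(V_i-E\rho_i)\,\psi_i=\gamma\,\psi_i,\qquad i=1,2,
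$$

where $\gamma$ is the separation constant.

We have not computed the corresponding spectra, nor classified all the integrable potentials within the three families. Integrals that are not polynomial in the momenta also lie outside the scope of our theorems.
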